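\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\dimF}{\dim_{\mathbb{F}_2}}
\newcommand{\En}{E_{(n)}}
\newcommand{\sq}[1]{#1^\times/(#1^\times)^2}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Lower Bound on 2-Selmer Ranks of Twists by Counting Units]
{A Lower Bound on 2-Selmer Ranks of Quadratic Twists by Counting Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klagsbrun showed that over a number field with $r_2$ complex places there are
infinitely many elliptic curves all of whose quadratic twists have 2-Selmer rank
at least $r_2$. We give a short proof, for the same curves, in which the bound
comes from Dirichlet's unit theorem and Hilbert reciprocity. It needs no Tamagawa
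ratio, no Tate curves and no analysis of additive reduction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Selmer Ranks in Twist Families}

The \textbf{2-Selmer rank} of an elliptic curve $E$ over a number field $K$ is
$$d_2(E/K)=\dimF\Sel_2(E/K)-\dimF E(K)[2].$$
Write $E^F$ for the twist of $E$ by a quadratic extension $F/K$, and $r_2$ for the
number of complex places of $K$. One says that $E$ has \textbf{constant 2-Selmer
parity} if $d_2(E^F/K)\equiv d_2(E/K)\pmod 2$ for all $F$. Mazur and Rubin
conjectured that this phenomenon is the only thing that can keep a non-negative
integer from being the 2-Selmer rank of a twist \cite[Conjecture 1.3]{MR}.
Klagsbrun disproved their conjecture with the following result
\cite[Theorem 1]{K1}, of which we give a simpler proof.

\begin{thm}[Klagsbrun]\label{main}
Over every number field $K$ there are infinitely many elliptic curves $E$,
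pairwise non-isomorphic over $\overline K$ and without constant 2-Selmer parity,
such that $d_2(E^F/K)\ge r_2$ for all quadratic extensions $F/K$.
\end{thm}

We treat the whole family used in \cite{K1}. It is the set $\F$ of curves
\begin{equation}\label{model}
\En:\ y^2+xy=x^3-128n^2x^2-48n^2x-4n^2,
\end{equation}
where $n$ is a positive integer for which $D=1+256n^2$ is not a square in $K$.
Like Klagsbrun, we show that the Selmer group of a 2-isogeny $\phi$ on $E^F$ is
large. The argument is a count. For a large finite set of places $S$, the
$S$-units modulo squares have dimension $|S|$. To lie in the $\phi$-Selmer group,
an $S$-unit has to satisfy at most one linear condition at each place of $S$.
Complex places impose no condition, and reciprocity makes one further condition
redundant. This leaves at least $r_2+1$ dimensions, which is what the theorem
requires.

\subsection{Earlier Work}

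The proof in \cite{K1} compares the Selmer groups of $\phi$ and its dual by
Cassels' product formula for the Tamagawa ratio \cite{Cassels}, a global duality
theorem. Its local factors are found from Tate's algorithm at additive places, and
from Tate uniformization together with Kramer's description of the local conditions
of a twist at multiplicative places. Yu \cite[Section 5]{Yu} adapts that same proof
to the case where $D$ is a square, and Klagsbrun shows in \cite{K2} that the bound
$r_2$ is attained. We know of no other proof of Theorem \ref{main}.

Here the count above replaces Cassels' formula. Since it only asks for lower bounds
on the local conditions, the local theory can be replaced by writing down a few
points. The curves, the use of $\phi$, the statement of
Proposition \ref{local}(i) and the argument for Proposition \ref{transfer} are
Klagsbrun's, although we assume no result of \cite{K1}. For the clause on parity
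we quote the theorem of Mazur and Rubin, as he does. Cutting out Selmer groups
inside groups of $S$-units is classical; see \cite[Chapter X]{AEC}, or \cite{MS}
for dimension counts with the unit theorem. The use of reciprocity to dispose of
one place is familiar from the proof of the Hasse--Minkowski theorem.

\section{Selmer Groups}\label{background}

This section lists the facts that we quote. The first is descent by 2-isogeny
\cite[Proposition X.4.9]{AEC}. Given elliptic curves
$$A:\ y^2=x(x^2+ax+b),\qquad A':\ y^2=x(x^2-2ax+a^2-4b)$$
over $K$, there is an isogeny $\phi:A\to A'$ with kernel $C=\langle(0,0)\rangle$,
and $C'=\phi(A[2])$ is generated by the point $(0,0)$ of $A'$. For a place $v$ of
$K$, the connecting homomorphism $A'(K_v)\to H^1(K_v,C)=\sq{K_v}$ is given by
\begin{equation}\label{delta}
(x,y)\mapsto x\quad(x\neq0),\qquad (0,0)\mapsto a^2-4b.
\end{equation}
We call its image $W_v$, and do not distinguish in notation between an element and
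its square class. If $v\nmid2\infty$ and $A'$ (equivalently, $A$) has good
reduction at $v$, then $W_v$ is the group of classes of units
\cite[Lemma 4.1]{Cassels}.

The \textbf{2-Selmer group} $\Sel_2(A/K)\subset H^1(K,A[2])$ and the
\textbf{$\phi$-Selmer group} $\Sel_\phi(A/K)\subset H^1(K,C)$ consist of the
classes that vanish in $H^1(K_v,A)$ for every $v$. Thus
$$\Sel_\phi(A/K)=\{u\in\sq{K}:\ u\in W_v\text{ for all }v\}.$$

Next come some standard facts about squares, all of which can be found in
\cite[\S\S33, 63, 65, 71]{OM}.
\begin{itemize}
\item If $v$ is finite and $z\in K_v$ satisfies $|z|_v<|4|_v$, then $1+z$ is a
non-zero square (Hensel's lemma). If $v\nmid 2\infty$, then $\sq{K_v}$ has
order $4$.
\item A non-square of $K$ remains a non-square in some completion.
\item The Hilbert symbol $(u,c)_v\in\{\pm1\}$, which is $1$ exactly when $u$ is a
norm from $K_v(\sqrt c)$, is a non-degenerate bilinear pairing on $\sq{K_v}$. For
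$u,c\in K^\times$ we have $\prod_v(u,c)_v=1$ (Hilbert reciprocity).
\item If $S$ is a finite set of places containing the archimedean ones, then the
group of $S$-units is the product of $\mathbb Z^{|S|-1}$ and a cyclic group of even
order (Dirichlet). Its image in $\sq{K}$ therefore has dimension $|S|$.
\end{itemize}

The last fact is needed only for the clause on parity.

\begin{theorem}[Mazur--Rubin]\label{parity}
An elliptic curve over $K$ with multiplicative reduction at some prime does not
have constant 2-Selmer parity.
\end{theorem}
\begin{proof}
See \cite[Theorem 9.5]{MR}.
\end{proof}

\section{Local Conditions for Twists of Curves in $\F$}

Fix $E=\En\in\F$ and $F=K(\sqrt d)$ with $d\in K^\times$. Taking $4x+1$ and
$8y+4x$ as new coordinates turns \eqref{model} into $y^2=x(x^2-2Dx+D)$. So $E^F$
is the curve $A$ of Section \ref{background} with
\begin{equation}\label{ab}
a=-2Dd,\qquad b=Dd^2,\qquad a^2-4b=D(32nd)^2 .
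\end{equation}
We will prove the following about its local conditions.

\begin{proposition}\label{local}
At every place $v$ of $K$,
\begin{enumerate}
\item[(i)] $W_v$ has index at most $2$ in $\sq{K_v}$, and
\item[(ii)] $(u,D)_v=1$ for all $u\in W_v$.
\end{enumerate}
\end{proposition}

The isogenous curve is
$$A':\ y^2=x\,g(x),\qquad g(x)=(x+2Dd)^2-D(2d)^2,\qquad g(0)=D(32nd)^2.$$
When $D$ is a square in $K_v$, we factor $g(x)=(x+\alpha)(x+\beta)$ over $K_v$ with
$|\beta|\le|\alpha|$, where $|\cdot|=|\cdot|_v$. Since
$(\alpha-\beta)^2=16Dd^2$, we have
\begin{equation}\label{roots}
\alpha\beta=64n^2(\alpha-\beta)^2\neq0.
\end{equation}

\begin{lemma}\label{odd}
If $v$ is a finite place not dividing $2n$, then $W_v$ is non-trivial.
\end{lemma}
\begin{proof}
The point $(0,0)$ gives $D\in W_v$, so we may assume that $D$ is a square in $K_v$.
The point $(-\alpha,0)$ then gives $-\alpha\in W_v$, so we may assume that
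$-\alpha$ is a square too. Scaling $x$ by $-\alpha$ now identifies $A'$ over $K_v$
with $y^2=x(x-1)(x-\lambda)$, where $\lambda=\beta/\alpha$. We have
$|\lambda|\le1$, and $|\lambda|=|1-\lambda|^2$ by \eqref{roots}, so $\lambda$ and
$1-\lambda$ are units. Hence $A'$ has good reduction and $W_v$ contains a
non-square unit.
\end{proof}

\begin{lemma}\label{even}
If $v$ is a finite place dividing $2n$, then $D$ is a square in $K_v$ and $W_v$
contains every non-zero norm from $K_v(\sqrt\alpha)$.
\end{lemma}
\begin{proof}
Hensel's lemma shows that $D=1+256n^2$ is a square. Let $\pi$ be any uniformizer.
By \eqref{roots}, $|\beta|\le|64n^2\alpha|\le|16\pi^2\alpha|$. It follows that, for
$x\in K_v$,
\begin{equation}\label{test}
\text{if $|x|\ge|4\pi\alpha|$ and $x+\alpha$ is a square (possibly zero), then
$x\in W_v$.}
\end{equation}
Indeed, for such $x$ we have $|\beta/x|<|4|$, so
$x\,g(x)=x^2(x+\alpha)(1+\beta/x)$ is a square.

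Suppose that $\alpha$ is a square. Then $x=4\pi\alpha$ satisfies the hypotheses of
\eqref{test}, because $1+4\pi$ is a square. So $W_v$ contains every uniformizer
$\pi$, and these generate $K_v^\times$.

Suppose that $\alpha$ is not a square. Up to a square factor, a non-zero norm from
$K_v(\sqrt\alpha)$ is either $1$ or of the form $x=r^2-\alpha$ with $r\in K_v$.
Here $|x|\ge|4\alpha|$, since otherwise $r^2/\alpha=1+x/\alpha$ would be a non-zero
square. So \eqref{test} gives $x\in W_v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
(i) At an archimedean place the whole group $\sq{K_v}$ has order at most $2$. At a
finite place $v\nmid 2n$ it has order $4$, and Lemma \ref{odd} applies. At a place
$v\mid 2n$, Lemma \ref{even} says that $W_v$ contains the kernel of the character
$(\,\cdot\,,\alpha)_v$.

(ii) We may assume that $D$ is not a square in $K_v$, so that $g$ has no root in
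$K_v$. By \eqref{delta} and the equation of $A'$, every affine point $(x,y)$ of
$A'(K_v)$, including $(0,0)$, maps to the class of $g(x)$. This is the norm of
$x+2Dd+2d\sqrt D$.
\end{proof}

\section{Proof of Main Theorem}

We first pass from the $\phi$-Selmer group to the 2-Selmer rank.

\begin{proposition}\label{transfer}
Let $A$ be as in Section \ref{background}. If neither $b$ nor $a^2-4b$ is a square
in $K$, then
$$d_2(A/K)\ge\dimF\Sel_\phi(A/K)-1.$$
\end{proposition}
\begin{proof}
The sequence $0\to C\to A[2]\to C'\to0$ gives an exact sequence
$$C'\longrightarrow H^1(K,C)\xrightarrow{\ i\ }H^1(K,A[2])
\xrightarrow{\ \phi\ }H^1(K,C').$$
So $i$ has a kernel of order at most $2$, and by the definitions it carries
$\Sel_\phi(A/K)$ into $\Sel_2(A/K)$. The latter group also contains the Kummer
class $c:\sigma\mapsto\sigma R-R$ of $(0,0)$, where $2R=(0,0)$. The point $\phi(R)$
lies in $A'[2]\setminus C'$, so it is not $K$-rational, the discriminant of
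$x^2-2ax+a^2-4b$ being $16b$. Hence $\phi(c):\sigma\mapsto\sigma\phi(R)-\phi(R)$ is
a non-zero element of $H^1(K,C')=\mathrm{Hom}(G_K,C')$, and $c$ is not in the image
of $i$. This makes up for the kernel, so that
$\dimF\Sel_2(A/K)\ge\dimF\Sel_\phi(A/K)$. Finally, $A(K)[2]=C$ because $a^2-4b$ is
not a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=\En\in\F$ and $A=E^F$. Choose a place $w$, necessarily not complex, at which
$D$ is not a square. Let $S$ be a finite set of places containing $w$, the places
dividing $2\infty$, and the places of bad reduction of $A$. The image $U$ of the
$S$-units in $\sq{K}$ has dimension $|S|$. Put
$$V=\{u\in U:\ u\in W_v\text{ for every non-complex }v\in S\setminus\{w\}\}.$$
By Proposition \ref{local}(i), each of these $|S|-r_2-1$ places imposes at most one
linear condition. Therefore
$$\dimF V\ge r_2+1.$$

We claim that $V\subset\Sel_\phi(A/K)$. An element $u\in V$ lies in $W_v$ for all
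$v\ne w$, since there is nothing to check at complex places and $W_v$ contains the
units when $v\notin S$. By Proposition \ref{local}(ii), $(u,D)_v=1$ for all
$v\neq w$, and Hilbert reciprocity gives $(u,D)_w=1$. The kernel of
$(\,\cdot\,,D)_w$ is a proper subgroup of $\sq{K_w}$. It contains $W_w$, which has
index at most $2$, so it equals $W_w$. Thus $u\in W_w$, proving the claim. By
\eqref{ab}, Proposition \ref{transfer} applies and gives
$$d_2(E^F/K)\ge\dimF V-1\ge r_2.$$

To see that $\F$ is infinite, take a prime $p\equiv1\pmod4$ that is unramified in
$K$. As $p-1$ is a non-zero square modulo $p$, it is a square modulo $p^2$, and
infinitely many $n\geq 1$ satisfy $256n^2\equiv p-1\pmod{p^2}$. For these $n$, $D$
has valuation $1$ at the primes above $p$, so $\En\in\F$. The invariant
$j(\En)=(1+1024n^2)^3/(4n^2)$ is strictly increasing for $n\ge1$, so no two of the
curves are isomorphic over $\overline K$. Lastly, \eqref{model} reduces to the nodal
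cubic $y^2+xy=x^3$ at each prime above $2$. So $\En$ has multiplicative reduction
there, and Theorem \ref{parity} rules out constant 2-Selmer parity.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cassels} J.~W.~S. Cassels, \emph{Arithmetic on curves of genus 1. VIII. On
conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{217}
(1965), 180--199.

\bibitem{K1} Z. Klagsbrun, \emph{Elliptic curves with a lower bound on 2-Selmer
ranks of quadratic twists}, Math. Res. Lett. \textbf{19} (2012); arXiv:1201.5407.

\bibitem{K2} Z. Klagsbrun, \emph{Selmer ranks of quadratic twists of elliptic curves
with partial rational two-torsion}, Trans. Amer. Math. Soc. \textbf{369} (2017);
arXiv:1201.5408.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and
Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010), 541--575;
arXiv:0904.3709.

\bibitem{MS} R.~L. Miller and M. Stoll, \emph{Explicit isogeny descent on elliptic
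curves}, Math. Comp. \textbf{82} (2013); arXiv:1010.3334.

\bibitem{OM} O.~T. O'Meara, \emph{Introduction to Quadratic Forms}, Grundlehren Math.
Wiss. 117, Springer, 1963.

\bibitem{AEC} J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed.,
Grad. Texts in Math. 106, Springer, 2009.

\bibitem{Yu} M. Yu, \emph{On 2-Selmer ranks of quadratic twists of elliptic curves},
arXiv:1511.07512.

\end{thebibliography}

\end{document}
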